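\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Counting Proof of the Twin Greedy Bounds\\ for Submodular Maximization over a Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit deterministic greedy search for non-negative submodular maximization over a matroid with $n$ elements and rank $r$. Han, Cao, Cui and Wu proved that TwinGreedy attains ratio $\frac14$ in $\mathcal{O}(nr)$ time, and that TwinGreedyFast attains $\frac14-\epsilon$ in $\mathcal{O}(\frac n\epsilon\log\frac r\epsilon)$ time, or $\frac1{2p+2}-\epsilon$ over a $p$-set system. We give a short, self-contained proof of all three results, for the same algorithms and with the same constants. Adding two cardinality inequalities yields an exchange property for a pair of independent sets. With this property, the textbook analysis of the matroid greedy algorithm applies directly. The proof needs no mapping from the optimal solution to the greedy solutions, and no inductive construction.
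\end{abstract}

\section{Introduction}

Greedy search is the basic tool for maximizing a submodular function $f$ over a matroid. It has ratio $1/2$ when $f$ is monotone~\citep{fisher}, but no constant ratio in general. \citet{han2020} showed that growing two disjoint solutions at once restores a constant ratio. Their TwinGreedy algorithm attains $1/4$ for every non-negative submodular $f$, and its thresholded version TwinGreedyFast attains $1/4-\epsilon$ in nearly linear time. \citet{feldman} obtained the $1/4$ ratio concurrently, as a special case of their SimultaneousGreedys algorithm.

The difficulty in the analysis is that an element of the optimal solution $O$ can be lost to one solution for two reasons: it may violate independence, or the other solution may have taken it. Paying for these losses separately gives only $1/6$. The existing proofs reach $1/4$ by deciding, for each element of $O$, which step of the algorithm is responsible for losing it. Table~\ref{tab:proofs} lists the constructions they use for this purpose.

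In this paper, we show that it suffices to count the losses. An element of $O$ taken by the second solution is lost to the first, but it also occupies a place in the second, and these two effects cancel. Hence, after $j$ insertions, at most $j$ pairs $(e,i)$, with $e\in O$ missing from solution $i$, are ruled out (Lemma~\ref{lma:exchange}). This is a statement about two fixed sets and does not involve $f$ or the order of insertion. It implies that one of the $j+1$ most valuable pairs is still available, so the next greedy step gains at least as much as the $(j+1)$-st of them. Summing over $j$ gives the ratio $1/4$. The same lemmas, without change, cover TwinGreedyFast and $p$-set systems.

\begin{table}[t]
\caption{Proofs of the $1/4$ Ratio for Twin Greedy Search over a Matroid}
\label{tab:proofs}
\centering
\smallskip
\begin{tabular}{lp{0.66\textwidth}}
\toprule
Proof & How $O$ is compared with the greedy solutions\\
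\midrule
\citet{han2020} & Eight subsets of $O$, two injections built by backward induction, six marginal-gain bounds, and a separate case for an empty solution\\
\citet{feldman} & A subset of $O$ for every step and every solution, constructed to meet the hypotheses of a general proposition\\
\citet{han2021} & The subsets and mappings of~\citep{han2020}, generalized to several solutions\\
\midrule
This paper & Two applications of the exchange axiom, and one sorted list\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The closest proofs are those in Table~\ref{tab:proofs}. \citet{han2020} build their injections by adapting an argument of \citet{calinescu}, and then redo the marginal-gain bounds for thresholds and the mappings for $p$-set systems. \citet{han2021} extend this method to more solutions and to random acceptance of elements. The analysis of \citet{feldman} also allows more solutions, and gives stronger bounds for $p$-extendible systems. We do not reprove these further results. Lemma~\ref{lma:exchange} owes an idea to each approach. The principle that each step rules out only a few optimal choices is that of~\citep{feldman}. Our cancellation is the counting counterpart of the rule in~\citep{han2020} that a selected element of $O$ is mapped to itself. Our contribution is the direct count, which makes both constructions unnecessary.

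Two simultaneous greedy solutions were used earlier by \citet{amanatidis} in mechanism design and by \citet{kuhnle} under a cardinality constraint. The latter algorithm was simplified by \citet{chen2025}, again for a cardinality constraint. \citet{sun} adapt TwinGreedy to a knapsack constraint and show that its $1/4$ ratio is tight. Better deterministic ratios over a matroid are now known through more elaborate algorithms, for example $0.283-o(1)$~\citep{sun} and $0.401$~\citep{chen2026}.

The other ingredients of our proof are classical. Comparing greedy choices with a sorted list is the usual proof of the Rado--Edmonds theorem~\citep{rado,edmonds}. Greedy bounds for $p$-set systems go back to~\citep{jenkyns,korte,fisher}. The use of disjoint solutions to deal with non-monotonicity appears in~\citep{lee,gupta,kuhnle}, and decreasing thresholds are due to \citet{badanidiyuru}. No theorem from these papers is assumed below.

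\section{Preliminaries}

Let $\N$ have $n$ elements, and let $f:2^{\N}\to\mathbb{R}_{\ge0}$ be submodular, that is, $f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$ for all $X,Y\subseteq\N$. We do not assume monotonicity or $f(\emptyset)=0$. Write $X+e=X\cup\{e\}$ and $f(e\mid X)=f(X+e)-f(X)$. Submodularity gives $f(e\mid X)\ge f(e\mid Y)$ whenever $X\subseteq Y$ and $e\notin Y$. By telescoping, $f(X\cup Y)\le f(Y)+\sum_{e\in X}f(e\mid Y)$ for all $X,Y$.

Let $\I\subseteq2^{\N}$ be a non-empty family closed under taking subsets, whose members are called independent. For a real $p\ge1$, we call $(\N,\I)$ a $p$-set system if, within any subset of $\N$, the sizes of the maximal independent sets differ by a factor of at most $p$. We use this only in the following form:
\begin{equation}
\text{if $A,Y\in\I$ and $A+e\notin\I$ for all $e\in Y\setminus A$, then $|Y|\le p|A|$.}\label{eqn:psystem}
\end{equation}
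Indeed, $A$ is a maximal independent subset of $A\cup Y$, and $Y$ extends to one. Matroids are the case $p=1$, where~\eqref{eqn:psystem} is the exchange axiom.

Throughout, $(\N,\I)$ is a $p$-set system, $O$ maximizes $f$ over $\I$, and $r\ge1$ is the largest size of an independent set. Each evaluation of $f$ and each independence test takes unit time.

\section{The TwinGreedy Algorithm}

Given $A_1,A_2\in\I$, call a pair $(e,i)\in\N\times\{1,2\}$ \emph{available} if $e\notin A_1\cup A_2$ and $A_i+e\in\I$. Its \emph{gain} is $f(e\mid A_i)$, and \emph{inserting} it replaces $A_i$ by $A_i+e$. Algorithm~\ref{alg:twin} restates TwinGreedy~\citep{han2020} in these terms. Ties may be broken in any way.

\begin{algorithm}[ht]
$(A_1,A_2)\gets(\emptyset,\emptyset)$\;
\While{some available pair has positive gain}{
  insert an available pair of largest gain\;
}
\Return{whichever of $A_1,A_2$ has the larger value of $f$}\;
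\caption{$\mathsf{TwinGreedy}$}
\label{alg:twin}
\end{algorithm}

The analysis rests on the following exchange property for two sets.

\begin{lemma}\label{lma:exchange}
Let $A_i\in\I$ and $X_i\subseteq O\setminus A_i$ for $i=1,2$. If $|X_1|+|X_2|>p(|A_1|+|A_2|)$, then some pair $(e,i)$ with $e\in X_i$ is available.
\end{lemma}

\begin{proof}
Suppose not. Then $A_1+e\notin\I$ for every $e\in X_1\setminus A_2$. So~\eqref{eqn:psystem} applies to $A_1$ and the set $(X_1\setminus A_2)\cup(X_2\cap A_1)$, which is independent as a subset of $O$. This union is disjoint because $X_1\cap A_1=\emptyset$. Together with the symmetric argument, we get
\[
|X_1\setminus A_2|+|X_2\cap A_1|\le p|A_1|,\qquad
|X_2\setminus A_1|+|X_1\cap A_2|\le p|A_2|.
\]
The left-hand sides add up to $|X_1|+|X_2|$, a contradiction.
\end{proof}

We apply this lemma to the pairs that are worth the most when the algorithm ends. The next definition and lemma concern any run that starts from $(\emptyset,\emptyset)$ and inserts available pairs, so they serve for both algorithms.

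\begin{definition}\label{def:weights}
Let $S_1,S_2$ be the final values of $A_1,A_2$, let $S^*$ be the better of the two, and let $\delta_0,\dots,\delta_{k-1}$ be the gains of the successive insertions. Give each pair $(e,i)\in O\times\{1,2\}$ the \emph{weight} $f(e\mid S_i)$. List the positive weights, with multiplicity, as $w_0\ge w_1\ge\cdots$, and continue the list with zeros.
\end{definition}

Since $S_1$ and $S_2$ are disjoint, $(O\cup S_1)\cap(O\cup S_2)=O$. Submodularity and non-negativity therefore give
\begin{equation}
f(O)\le f(O\cup S_1)+f(O\cup S_2)\le 2f(S^*)+\sum_{t\ge0}w_t,\label{eqn:upper}
\end{equation}
while the gains telescope:
\begin{equation}
\sum_{j<k}\delta_j=f(S_1)+f(S_2)-2f(\emptyset)\le2f(S^*).\label{eqn:gains}
\end{equation}
It remains to compare the weights with the gains.

\begin{lemma}\label{lma:sorted}
If $0\le j\le k$ and $w_{\fl{pj}}>0$, then after $j$ insertions some available pair has gain at least $w_{\fl{pj}}$.
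\end{lemma}

\begin{proof}
Take the $\fl{pj}+1$ heaviest pairs. Each such pair $(e,i)$ has positive weight, so $e\in O\setminus S_i\subseteq O\setminus A_i$. There are more than $pj=p(|A_1|+|A_2|)$ of them, so one is available by Lemma~\ref{lma:exchange}. Its gain is $f(e\mid A_i)\ge f(e\mid S_i)\ge w_{\fl{pj}}$.
\end{proof}

\begin{theorem}[{\citealp[Theorem 1]{han2020}}]\label{thm:twin}
Over a matroid, $\mathsf{TwinGreedy}$ runs in $\mathcal{O}(nr)$ time and its output satisfies $f(S^*)\ge\frac14f(O)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lma:sorted} with $p=1$. The greedy rule gives $w_j\le\delta_j$ for $j<k$, and the stopping rule gives $w_k=0$. Thus $\sum_tw_t\le\sum_j\delta_j$, and \eqref{eqn:upper} and \eqref{eqn:gains} yield $f(O)\le4f(S^*)$. There are $k+1\le2r+1$ searches, each over at most $2n$ pairs.
\end{proof}

\section{The TwinGreedyFast Algorithm}

TwinGreedyFast~\citep{han2020}, restated as Algorithm~\ref{alg:fast}, replaces the search for a best pair by passes over $\N$ with decreasing thresholds. We take $0<\epsilon\le1/4$, since the claimed ratios are negative for larger $\epsilon$.

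\begin{algorithm}[ht]
$(A_1,A_2)\gets(\emptyset,\emptyset)$;\quad $\tau_{\max}\gets\max\{f(\{e\}):\{e\}\in\I\}$;\quad $\tau\gets\tau_{\max}$\;
\While{$\tau>\epsilon\tau_{\max}/(r(1+\epsilon))$}{
  \ForEach{$e\in\N$}{
    \If{$(e,1)$ or $(e,2)$ is available with gain at least $\tau$}{
      insert an available pair of largest gain among $(e,1),(e,2)$\;
    }
  }
  $\tau\gets\tau/(1+\epsilon)$\;
}
\Return{whichever of $A_1,A_2$ has the larger value of $f$}\;
\caption{$\mathsf{TwinGreedyFast}$}
\label{alg:fast}
\end{algorithm}

Lemma~\ref{lma:sorted} already applies to this algorithm. We only need the standard observation that thresholds approximate the greedy rule and the stopping rule.

\begin{lemma}\label{lma:threshold}
Just before $\mathsf{TwinGreedyFast}$ makes the insertion of gain $\delta_j$, every available pair has gain at most $(1+\epsilon)\delta_j$. When it stops, every available pair has gain at most $\epsilon f(O)/r$.
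\end{lemma}

\begin{proof}
A pair that is available now was available at all earlier times, with at least its present gain. Hence available gains never exceed $\tau_{\max}$, and after a pass with threshold $\tau$ they all stay below $\tau$. During the pass with threshold $\tau$ they are therefore at most $(1+\epsilon)\tau$, while each insertion gains at least $\tau$. This proves the first claim. The second is immediate if $\tau_{\max}=0$. Otherwise there is a last pass, and its threshold is at most $\epsilon\tau_{\max}/r\le\epsilon f(O)/r$.
\end{proof}

\begin{theorem}[{\citealp[Theorems 2 and 3]{han2020}}]\label{thm:fast}
Over a $p$-set system, $\mathsf{TwinGreedyFast}$ runs in $\mathcal{O}(\frac n\epsilon\log\frac r\epsilon)$ time and its output satisfies $f(S^*)\ge(\frac1{2p+2}-\epsilon)f(O)$. In particular, its ratio over a matroid is $\frac14-\epsilon$.
\end{theorem}

\begin{proof}
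All $\delta_j$ are positive, so Lemmas~\ref{lma:sorted} and~\ref{lma:threshold} give $w_{\fl{pj}}\le(1+\epsilon)\delta_j$ for $j<k$, and $w_{\fl{pk}}\le\epsilon f(O)/r$. The function $x\mapsto w_{\fl x}$ is non-increasing and vanishes for $x\ge2r$. Splitting its domain at $p,2p,\dots,kp$ and using~\eqref{eqn:gains}, we get
\[
\sum_{t\ge0}w_t=\int_0^\infty w_{\fl x}\,dx\le p\sum_{j<k}w_{\fl{pj}}+2r\,w_{\fl{pk}}\le2p(1+\epsilon)f(S^*)+2\epsilon f(O).
\]
By~\eqref{eqn:upper} and $f(S^*)\le f(O)$, it follows that $f(O)\le(2p+2)\bigl(f(S^*)+\epsilon f(O)\bigr)$, which is the claimed ratio. There are at most $2+\log_{1+\epsilon}(r/\epsilon)$ passes, each over at most $2n$ pairs.
\end{proof}

\paragraph{Extensions:} If $f$ is monotone, the left-hand side of~\eqref{eqn:upper} can be replaced by $2f(O)$. The two proofs then give the ratios $\frac12$ and $\frac1{p+1}-\epsilon$, in line with the remarks in~\citep{han2020}. Also, Lemma~\ref{lma:threshold} does not use the choice of the better pair among $(e,1)$ and $(e,2)$. Theorem~\ref{thm:fast} therefore remains true if the algorithm inserts either available pair that meets the threshold.

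\section{Conclusion and Discussion}

We have derived the three theorems of \citet{han2020} from one exchange property. The two copies of $O$ do not form a feasible pair of disjoint solutions. Nevertheless, Lemma~\ref{lma:exchange} shows that two independent sets of total size $j$ rule out at most $pj$ of the pairs in $O\times\{1,2\}$ that they do not already contain. This is the kind of bound on which the classical greedy analysis rests, so the interaction between the twin sets never has to be followed over time.

\end{document}
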